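\documentclass[11pt,notitlepage,twoside]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{A Short Proof of an Existence Theorem for a Paneitz Type Problem\\ Via a Level-Dependent Penalization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

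{\footnotesize
\noindent{\bf Abstract.} Ben Ayed, El Mehdi and Hammami proved that the problem $\Delta^2u=Ku^{(n+4)/(n-4)}$, $u>0$ in $\Omega$, $u=\Delta u=0$ on $\partial\Omega$, has a solution when $n\geq6$ and $K$ satisfies a topological condition and a pinching condition. We give a short proof of their theorem which does not use critical points at infinity. We penalize the concentration rate with a coefficient whose sign depends on the energy level. One deformation solves the penalized problem, and the Pohozaev identity shows that its solutions cannot blow up.\\
{\bf Mathematics Subject Classification (2020):} 35J40, 35B33, 58E05.\\
{\bf Key words:} Critical Sobolev exponent, Navier condition, Penalization, Pohozaev identity.
}

\section{Introduction and Main Results}

Let $\Omega$ be a smooth bounded domain of $\R^n$, $n\geq6$, let $K$ be a positive function on $\ov\Omega$, and let $p=(n+4)/(n-4)$. This paper is devoted to the Navier problem
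$$
(P)\qquad
\begin{cases}
\Delta^2u=Ku^p,\quad u>0 &\mbox{in }\Omega,\\
u=\Delta u=0 &\mbox{on }\partial\Omega.
\end{cases}
$$

The equation is the Euclidean model for prescribing the Paneitz curvature in a conformal class. As $p+1$ is the limiting Sobolev exponent of $H^2$, Palais--Smale sequences may concentrate, and solutions need not exist. For $K\equiv1$ there is none on a star-shaped domain \cite{V1}, while the topology or the geometry of $\Omega$ can restore existence \cite{EO}, \cite{GGS}.

For nonconstant $K$, existence results were obtained in \cite{BH}, \cite{BEH}, \cite{CE} and \cite{AACH} by Bahri's theory of critical points at infinity \cite{B}. Our subject is the main theorem of Ben Ayed, El Mehdi and Hammami \cite[Theorem 1.1]{BEH}, a fourth order counterpart of a result of Aubin and Bahri \cite{AB} on scalar curvature. Its proof parametrizes a neighborhood of the projected bubbles, expands the functional and its gradient there, builds a pseudogradient, establishes a normal form at infinity, and retracts the level sets onto unstable manifolds at infinity. For scalar curvature on closed manifolds, Malchiodi and Mayer \cite{MM} treat pinched functions by subcritical approximation. They rely on a classification of the blowing-up solutions, including their uniqueness and Morse indices.

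The proof given here needs none of these steps. It also does not use the nondegeneracy of the bubbles or a decomposition of Palais--Smale sequences. We work with a functional $I$ for which a bubble concentrating at $a$ has level $K(a)$, and with a function $\ell(u)$ which is the logarithm of the concentration rate of $u$. As $t\to0$, critical points of $I+t\ell$ can blow up only at a critical point $y$ of $K$. The Pohozaev identity then forces $t$ to have the sign of $-\beta(y)$, where $\beta$ is defined in \eqref{beta} below. The assumptions say that $\beta$ is positive at the critical points above some level $\kappa$, and negative at those below it. So blow-up is impossible if
$$
t\,(I(u)-\kappa)\geq0 .
$$
The main observation is that this sign condition holds automatically at the critical points of the quotient
$$
F=\frac{I-\kappa}{1-\e\ell},
$$
for which $t=\e F$. Moreover, the high levels of $F$ consist of functions concentrated near $\{K\geq\kappa\}$. Hence one deformation of $F$ turns the topological assumption into a solution of the penalized problem.

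Several ingredients are borrowed. The topological scheme, namely contracting a family of bubbles along a contraction in a superlevel set of $K$, is that of \cite{AB} and \cite{BEH}. Reading the sign of $\Delta K$ from a Pohozaev identity is standard in blow-up analysis, see \cite{Li} and \cite{MM}. In a finite dimensional reduction, Malchiodi \cite{M} used this sign as a boundary condition for Morse theory. Solving for a parameter at a prescribed energy, as we do to obtain $F$, is the device of the generalized Rayleigh quotient \cite{I}, \cite{RSS}. We have not found the above penalization in the literature. Smaller borrowings are indicated where they occur.

We now recall the assumptions of \cite{BEH}. Let $G(x,z)=|x-z|^{4-n}-H(x,z)$ be the Green's function of $\Delta^2$ under the Navier condition, so that $H$ is biharmonic in each variable. Let $\nu$ be the outward normal, let $K^{c}=\{x\in\Omega: K(x)\geq c\}$, and put
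\begin{equation}\label{beta}
\beta(y)=-\Delta K(y)\quad\mbox{if } n\geq7,\qquad\quad
\beta(y)=H(y,y)-\frac{\Delta K(y)}{60K(y)}\quad\mbox{if } n=6.
\end{equation}
$(A_0)$\quad $\partial K/\partial\nu<0$ on $\partial\Omega$.\\
$(A_1)$\quad The critical points $y_0,\dots,y_s$ of $K$ are nondegenerate, and
$$K(y_0)\geq\dots\geq K(y_l)>K(y_{l+1})\geq\dots\geq K(y_s).$$
$(A_2)$\quad $\beta(y_i)>0$ for $i\leq l$, and $\beta(y_i)<0$ for $i>l$.\\[1mm]
Fix a Morse--Smale pseudogradient $Z$ along which $K$ decreases. Write $W_s(y_i)$ for its stable manifolds, and let $X$ be the closure of $\bigcup_{i\leq l}W_s(y_i)$.\\[1mm]
$(A_3)$\quad $X$ is not contractible.\\
$(A_4)$\quad $X$ is contractible in $K^{\bar c}$ for some $0<\bar c<K(y_l)$.

\begin{thm}[\cite{BEH}]\label{t:1}
Let $n\geq6$. There is $c_0>0$, depending only on $n$, with the following property. If $K\in C^3(\ov\Omega)$ is positive and satisfies $(A_0)$--$(A_4)$, and if $K(y_0)/\bar c\leq1+c_0$, then $(P)$ has a solution.
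\end{thm}

We deduce it from the next statement, which involves neither a pseudogradient nor the nondegeneracy of $K$.

\begin{thm}\label{t:2}
Let $n\geq6$. There is $c_0>0$, depending only on $n$, with the following property. Let $K\in C^2(\ov\Omega)$ be positive and satisfy $(A_0)$. Let $0<\bar c<\kappa$, with $\max K\leq(1+c_0)\bar c$, and put $N=\{x\in\ov\Omega:K(x)\geq\kappa\}$. Assume that
\begin{itemize}
\item[(i)] $(K(y)-\kappa)\,\beta(y)>0$ at every critical point $y$ of $K$;
\item[(ii)] there are a nonempty compact set $X\subset\{x\in\Omega:K(x)>\kappa\}$ and an open neighborhood $\cO$ of $N$ in $\R^n$ such that $X$ is contractible in $K^{\bar c}$ but not in $\cO$.
\end{itemize}
Then $(P)$ has a solution.
\end{thm}

\begin{rem}
As in the statement of \cite{BEH}, no value is given for $c_0$. We do not treat the further results of \cite{BEH}, which involve Morse indices or two masses.
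\end{rem}

Section 2 introduces the functional, the concentration rate and the center of a function. Section 3 studies compactness and blow-up for the penalized problem. Theorem \ref{t:2} is proved in Section 4, and Theorem \ref{t:1} in Section 5.

\section{Preliminaries}

Put $q=p+1$ and $\|w\|=\|\Delta w\|_{L^2}$, and let $\cD$ be the completion of $C_c^\infty(\R^n)$ in this norm. Let $S$ be the largest constant such that
$$
|w|_q:=\Big(S\int|w|^q\Big)^{1/q}\leq\|w\|\qquad\mbox{for all } w\in\cD.
$$
Let $U(x)=c_n(1+|x|^2)^{(4-n)/2}$, with $c_n>0$ chosen so that $\|U\|=1$, and let $\delta_{a,\lambda}(x)=\lambda^{(n-4)/2}U(\lambda(x-a))$. To \emph{rescale} $u$ at $(a,\lambda)$ is to replace it by $\lambda^{(4-n)/2}u(a+x/\lambda)$. Besides linear elliptic estimates, we use four classical facts.
\begin{itemize}
\item[(F1)] \cite{Lieb}, \cite{Lions}. One has $|U|_q=1$ and $\Delta^2U=SU^p$. If $w_k\in\cD$, $w_k\geq0$, $\|w_k\|=1$ and $|w_k|_q\to1$, then $\inf_{a,\lambda}|w_k-\delta_{a,\lambda}|_q\to0$.
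\item[(F2)] \cite{Lin}. The positive smooth solutions of $\Delta^2w=Sw^p$ in $\R^n$ are the $\delta_{a,\lambda}$.
\item[(F3)] (Hardy--Littlewood--Sobolev, see \cite{Lieb}.) The kernel $|\omega-\omega'|^{4-n}$ maps $L^{r'}(\mathbb S^n)$ boundedly to $L^r(\mathbb S^n)$ when $1<r'<r<\infty$ and $1/r'=1/r+4/n$.
\item[(F4)] \cite{BL}. If $w_k$ is bounded in $L^q$ and $w_k\to w$ a.e., then $|w_k|^q-|w|^q-|w_k-w|^q\to0$ in $L^1$.
\end{itemize}
Let $\gamma_n|x|^{4-n}$ be the fundamental solution of $\Delta^2$. Then $\cG f=\gamma_n\int_\Omega G(\cdot,z)f(z)\,dz$ is the solution of $\Delta^2u=f$ under the Navier condition. The maximum principle, applied twice, gives $0\leq G(x,z)\leq|x-z|^{4-n}$.

Dividing $K$ by a constant, we assume that $\max K=1$. Let $\Sigma$ be the unit sphere of $H^2\cap H^1_0(\Omega)$ for $\|\cdot\|$. For $u\in\Sigma$, extended by zero outside $\Omega$, set
$$
\rho_u=Su_+^q,\qquad I(u)=\int K\rho_u,\qquad \cM=\{u\in\Sigma: I(u)\geq1-c_0\}.
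$$
As in \cite{V2}, we compare $u$ with the Newtonian potential $\tilde u\in\cD$ of $|\Delta u|1_\Omega$. It satisfies $|u|\leq\tilde u$ and $\|\tilde u\|=1$. The same comparison gives $|v|_q\leq\|v\|$ on $H^2\cap H^1_0(\Omega)$. In particular $I(u)\leq\int\rho_u\leq1$.

Let $\eta>0$ be small. We call $(a,\lambda)$ a \emph{frame} of $u$ if $|u_+-\delta_{a,\lambda}|_q\leq\eta$.

\begin{lem}\label{l:frame}
There is $c_0=c_0(n,\eta)\in(0,1/8)$ such that every $u\in\cM$ has a frame $(a,\lambda)$ which also satisfies $|\tilde u-\delta_{a,\lambda}|_q\leq\eta$.
\end{lem}

\begin{pf}
We have $1-c_0\leq|u_+|_q^q\leq|\tilde u|_q^q\leq1$. If $c_0$ is small, (F1) gives $(a,\lambda)$ with $|\tilde u-\delta_{a,\lambda}|_q\leq\eta/2$. Since $(\tilde u-u_+)^q\leq\tilde u^q-u_+^q$, we also have $|\tilde u-u_+|_q^q\leq c_0$.
\end{pf}

Lemmas \ref{l:scale}, \ref{l:center}, \ref{l:PS} and \ref{l:bound} each require $\eta$ to be small in terms of $n$ alone. In these lemmas, $C$ depends only on $n$. This fixes $\eta$, and Lemma \ref{l:frame} then fixes the constant $c_0$ of our theorems. Note that $1-c_0<\bar c<\kappa<1$ in Theorem \ref{t:2}.

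On the open set $\Sigma_0=\{u\in\Sigma:\int\rho_u>7/8\}$, which contains $\cM$, define the \emph{concentration rate} $\Lambda=\Lambda(u)>0$ by
\begin{equation}\label{rate}
\iint e^{-\Lambda^2|x-z|^2}\rho_u(x)\rho_u(z)\,dx\,dz=\frac12 ,
\end{equation}
and put
$$
\ell(u)=\log\big(2\Lambda(u)\,{\rm diam}\,\Omega\big).
$$
The left side of \eqref{rate} decreases strictly from $(\int\rho_u)^2>3/4$ to $0$, so $\Lambda$ is well defined. Also $\exp(\Lambda^2{\rm diam}^2\Omega)>3/2$, so $\ell>0$. Set
$$
\psi_u(x)=\int e^{-\Lambda^2|x-z|^2}\rho_u(z)\,dz,\qquad
D_u=\iint\Lambda^2|x-z|^2e^{-\Lambda^2|x-z|^2}\rho_u(x)\rho_u(z),\qquad W_u=\frac{\psi_u}{D_u}.
$$
The map $u\mapsto\rho_u\in L^1$ is $C^2$ because $q>2$. By the implicit function theorem, $\ell$ is $C^2$, and
\begin{equation}\label{diff}
dI(u)v=qS\int Ku_+^pv,\qquad d\ell(u)v=qS\int W_uu_+^pv.
\end{equation}
For a vector field $\xi(x)=e+\sigma x$, with $e\in\R^n$ and $\sigma\in\R$, symmetrization in $(x,z)$ gives
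\begin{equation}\label{inv}
\int(\xi\cdot\nabla W_u)\,\rho_u=-\sigma .
\end{equation}
Finally, $\int\psi_u\rho_u=1/2$ implies $\max\psi_u\geq1/2$. In the spirit of the generalized barycenter of \cite{BW}, we define the \emph{center} $b(u)\in\R^n$ as the center of mass of the compactly supported function $(\psi_u-1/4)_+$. It depends continuously on $u\in\Sigma_0$.

\begin{lem}\label{l:scale}
If $(a,\lambda)$ is a frame of $u\in\Sigma_0$, then
$$
C^{-1}\lambda\leq\Lambda(u)\leq C\lambda,\qquad 0\leq W_u\leq C,\qquad |b(u)-a|+{\rm dist}(a,\Omega)\leq C/\lambda .
$$
\end{lem}

\begin{pf}
The assertions are invariant under rescaling, so let $(a,\lambda)=(0,1)$. Then $\rho_u$ is within $C\eta$ of $SU^q$ in $L^1(\R^n)$. The numbers $\Lambda$ and $D_u$ are positive and depend continuously on $\rho_u\in L^1$. As $\psi_u\leq1$, the first two assertions follow for small $\eta$. Next, for small $\eta$ there is $R=R(n)$ with $\int_{|z|>R}\rho_u\leq1/8$ and $e^{-\Lambda^2R^2}\leq1/8$. So the ball $B(0,R)$ meets $\Omega$, and $\psi_u\leq1/4$ outside $B(0,2R)$.
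\end{pf}

\begin{lem}\label{l:center}
Let $\kappa\geq1-c_0$, and let $\cO$ be a neighborhood in $\R^n$ of $N=\{x\in\ov\Omega:K(x)\geq\kappa\}$. If $I(u)\geq\kappa$ and $\ell(u)$ is large enough, then $b(u)\in\cO$.
\end{lem}

\begin{pf}
Let $I(u_k)\geq\kappa$ and $\ell(u_k)\to\infty$, and take frames $(a_k,\lambda_k)$ from Lemma \ref{l:frame}. By Lemma \ref{l:scale}, $\lambda_k\to\infty$, and along a subsequence $a_k$ and $b(u_k)$ tend to the same point $y\in\ov\Omega$. It suffices to show that $K(y)\geq\kappa$.

Extend $K$ continuously to $\R^n$ with $0\leq K\leq1$, and let $w_k$ be $\tilde u_k$ rescaled at $(a_k,\lambda_k)$. We may assume that $w_k\to w$ weakly in $\cD$ and a.e. Then $|w-U|_q\leq\eta$, so $m:=\|w\|^2\geq(1-\eta)^2$, while $\|w_k-w\|^2\to1-m$. By (F4) and the Sobolev inequality,
$$
\kappa\leq\limsup S\int K(a_k+x/\lambda_k)\,w_k^q\leq K(y)m^{q/2}+(1-m)^{q/2}.
$$
For small $\eta$ we have $(1-m)^{q/2-1}\leq1/2<\kappa$. Hence $\kappa\leq mK(y)+(1-m)\kappa$, that is, $K(y)\geq\kappa$.
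\end{pf}

\section{Compactness and Blow-up for the Penalized Problem}

Write $\partial$ for the gradient on $\Sigma$. By \eqref{diff} and Lemma \ref{l:scale}, $\|\partial\ell\|\leq C$ on $\cM$, and
\begin{equation}\label{grad}
\partial I(u)+t\,\partial\ell(u)=q\big(\cG(SVu_+^p)-\mu u\big),\qquad\mbox{where } V=K+tW_u,\quad \mu=\int V\rho_u .
\end{equation}
Fix $t_0>0$, depending on $K$, so that $0<V\leq2$ on $\ov\Omega$ and $\mu\geq1/2$ whenever $u\in\cM$ and $|t|\leq t_0$. A \emph{penalized solution} is a pair $(u,t)\in\cM\times[-t_0,t_0]$ at which \eqref{grad} vanishes, that is,
\begin{equation}\label{pen}
\mu\Delta^2u=SVu_+^p\ \mbox{ in }\Omega,\qquad u=\Delta u=0\ \mbox{ on }\partial\Omega .
\end{equation}

\begin{lem}\label{l:PS}
Let $u_k\in\cM$ and $|t_k|\leq t_0$. If $\ell(u_k)$ is bounded and $\partial I(u_k)+t_k\partial\ell(u_k)\to0$, then a subsequence of $(u_k,t_k)$ converges to a penalized solution.
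\end{lem}

\begin{pf}
By Lemma \ref{l:scale}, the frames of the $u_k$ stay in a compact subset of $\R^n\times(0,\infty)$. Pass to a subsequence along which the frames and $t_k$ converge, and $u_k\to u$ weakly and a.e. Put $r_k=u_k-u$ and $e_k=(u_k)_+-u_+$. Then $|e_k|\leq|r_k|$ and $\limsup|e_k|_q\leq2\eta$. Take the scalar product of \eqref{grad} with $r_k$. Since
$$
(u_k)_+^p\leq C\big(u_+^p+|e_k|^{p-1}|r_k|\big)\qquad\mbox{and}\qquad\int u_+^p|r_k|\to0,
$$
H\"older's inequality gives
$$
\|r_k\|^2\leq4S\int(u_k)_+^p|r_k|+o(1)\leq C\eta^{p-1}\|r_k\|^2+o(1).
$$
For small $\eta$, this forces $r_k\to0$.
\end{pf}

The next lemma is the argument of Brezis and Kato \cite{BK}, carried out on the sphere so that it also gives decay. Compare \cite{H}.

\begin{lem}\label{l:bound}
If $(u,t)$ is a penalized solution, then $u\in C^4(\ov\Omega)$, and $u>0$, $-\Delta u>0$ in $\Omega$. Moreover $u\leq C\delta_{a,\lambda}$ for every frame $(a,\lambda)$ of $u$.
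\end{lem}

\begin{pf}
By \eqref{pen}, $u\geq0$, and the rescaled function $w$ satisfies $w(x)\leq C\int|x-z|^{4-n}w(z)^p\,dz$. Regard $\phi=w/U$ as a function on $\mathbb S^n$ by stereographic projection, with $x,z$ corresponding to $\omega,\omega'$. Up to constant factors, the measure of the sphere is $U^qdx$ and $|\omega-\omega'|^{4-n}$ equals $|x-z|^{4-n}/(U(x)U(z))$. Therefore $\|\phi-1\|_{L^q}\leq C\eta$ and
$$
\phi\leq T\phi+C,\qquad\mbox{where}\quad Tf(\omega)=C\int_{\{\phi>2\}}|\omega-\omega'|^{4-n}\phi(\omega')^{p-1}f(\omega')\,d\omega'.
$$
On $\{\phi>2\}$ we have $\phi\leq2(\phi-1)$, so $\phi^{p-1}1_{\{\phi>2\}}$ has norm at most $C\eta^{p-1}$ in $L^{n/4}$. By (F3) and H\"older's inequality, for small $\eta$ the positive operator $T$ has norm at most $1/2$ on both $L^q$ and $L^{np}$. Iterating, and using $T^j\phi\to0$ in $L^q$, we get $\phi\leq C\sum_{j\geq0}T^j1$. Thus $\phi^p$ is bounded by $C$ in $L^n$. The kernel belongs to $L^{n/(n-1)}$, so $\phi\leq T\phi+C\leq C$.

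In particular $u$ is bounded. The other assertions follow from elliptic regularity and the strong maximum principle.
\end{pf}

We next recall the Rellich identity for the Navier condition, see \cite{Mi} and \cite{V1}. Let $\xi(x)=e+\sigma x$ and $L=\xi\cdot\nabla+\frac{n-4}{2}\sigma$. If $u\in C^4(\ov\Omega)$ and $v=-\Delta u$ both vanish on $\partial\Omega$, then
\begin{equation}\label{rellich}
\int_\Omega(\Delta^2u)\,Lu=-B_\xi(u),\qquad\mbox{where}\quad B_\xi(u)=\int_{\partial\Omega}\frac{\partial u}{\partial\nu}\,\frac{\partial v}{\partial\nu}\;\xi\cdot\nu .
\end{equation}
This is Green's formula for $v$ and $Lu$, since $-\Delta Lu=(L+2\sigma)v$ and $\int v\,(L+2\sigma)v=0$. For a penalized solution, integration by parts gives $S\int Vu^pLu=-\frac1q\int(\xi\cdot\nabla V)\rho_u$. With \eqref{inv}, we obtain the Pohozaev identity
\begin{equation}\label{poh}
\int(\xi\cdot\nabla K)\,\rho_u-\sigma t=q\mu\,B_\xi(u).
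\end{equation}

Two remarks on $B_\xi$ will be useful. First, let $y\in\ov\Omega$, and let $f_k\geq0$ be bounded functions which tend to $0$ uniformly outside every neighborhood of $y$, with $\int f_k\to M$. The kernel $G$ is smooth on $\ov\Omega\times\ov\Omega$ off the diagonal, and $\cG$ is bounded from $L^\infty$ to $C^3(\ov\Omega)$. Hence
\begin{equation}\label{green}
\cG f_k\to M\gamma_nG(\cdot,y)\quad\mbox{in } C^3_{\rm loc}(\ov\Omega\setminus\{y\}).
\end{equation}
Second, let $y\in\Omega$ and $\xi=x-y$, and apply \eqref{rellich} to $\cG f_k$, where the $f_k$ are mollifiers centered at $y$. The term $|x-z|^{4-n}$ of $G$ contributes $0$, by symmetrization. So $B_\xi(\cG f_k)=\gamma_n\iint f_k(x)f_k(z)L_xH(x,z)$, and in the limit
\begin{equation}\label{robin}
B_{x-y}\big(\gamma_nG(\cdot,y)\big)=\frac{n-4}{2}\,\gamma_nH(y,y).
\end{equation}

\begin{pro}\label{p:blow}
Assume $(A_0)$. Let $(u_k,t_k)$ be penalized solutions with $t_k\to0$ and $\ell(u_k)\to\infty$. Then there are a critical point $y\in\Omega$ of $K$, numbers $\lambda_k\to\infty$ and $c>0$ such that, along a subsequence,
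$$
I(u_k)\to K(y)\qquad\mbox{and}\qquad\lambda_k^2t_k\to-c\,\beta(y).
$$
\end{pro}

\begin{pf}
Write $\rho_k,V_k,\mu_k$ for the quantities attached to $(u_k,t_k)$, and let $(a_k,\lambda_k)$ be frames. By Lemma \ref{l:scale}, $\lambda_k\to\infty$ and $V_k\to K$ uniformly. We may assume that $a_k\to y\in\ov\Omega$, and that $\mu_k$ and $I(u_k)$ tend to the same limit $\mu>0$. By Lemma \ref{l:bound}, $\rho_k$ concentrates at $y$, and the functions
$$
f_k=\lambda_k^{(n-4)/2}\Delta^2u_k
$$
are bounded in $L^1$ and are $O(\lambda_k^{-4})$ away from $y$. So \eqref{green} applies along a subsequence. In particular $u_k\to0$ in $C^3_{\rm loc}(\ov\Omega\setminus\{y\})$.

\smallskip
{\it Step 1: the point.} Use \eqref{poh} with a constant field $\xi=e$. Its left side is $(e\cdot\nabla K(y)+o(1))\int\rho_k$. Suppose that $y\in\partial\Omega$, and take $e=\nu(y)$. The normal derivatives of $u_k$ and $-\Delta u_k$ are both nonpositive. So the integrand of $B_e(u_k)$ is nonnegative near $y$, and it tends to $0$ uniformly elsewhere. This gives $\partial K/\partial\nu\,(y)\geq0$, contrary to $(A_0)$. Thus $y\in\Omega$. Now $B_e(u_k)\to0$ for every $e$, so $\nabla K(y)=0$.

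\smallskip
{\it Step 2: the profile.} Let $w_k$ be $u_k$ rescaled at $(a_k,\lambda_k)$, so that $w_k\leq CU$. By interior estimates and dominated convergence, a subsequence converges in $C^3_{\rm loc}(\R^n)$ and in $L^q$ to a function $w$ with
$$
\mu\Delta^2w=SK(y)w^p,\qquad\mu=K(y)|w|_q^q .
$$
This function is nonnegative, superharmonic and nonzero, hence positive and smooth. By (F2), $w=\alpha\delta_{a,\lambda}$ with $\alpha^{p-1}=\mu/K(y)$. The second equality says that $\alpha^{p+1}=\mu/K(y)$. Hence $\alpha=1$ and $I(u_k)\to\mu=K(y)$.

By dominated convergence, the center of mass of $\rho_k$ is $a_k+(a+o(1))/\lambda_k$. From now on we call this point $a_k$, and we replace $\lambda_k$ by $\lambda\lambda_k$. Then, with a new constant $C$,
$$
w_k\to U\ \mbox{pointwise},\qquad w_k\leq CU,\qquad\int(x-a_k)\rho_k=0 .
$$

{\it Step 3: the sign.} With $\xi=x-a_k$, identity \eqref{poh} reads
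$$
t_k=\int(x-a_k)\cdot\big(\nabla K(x)-\nabla K(a_k)\big)\rho_k-q\mu_kB_{x-a_k}(u_k).
$$
Since $\nabla K$ is Lipschitz and $|x|^2U^q$ is integrable, $\lambda_k^2$ times the integral tends to
$$
S\int D^2K(y)(x,x)\,U^q=\frac{\Delta K(y)}{n}\,S\int|x|^2U^q .
$$
Next, $\int f_k\to M:=S\int U^p$. Letting $|x|\to\infty$ in $U(x)=\gamma_nS\int|x-z|^{4-n}U(z)^pdz$ gives $\gamma_nM=c_n$. So \eqref{green} and \eqref{robin} show that $\lambda_k^{n-4}B_{x-a_k}(u_k)\to\frac{n-4}{2}c_nMH(y,y)$. Altogether,
$$
\frac{t_k}{S}=\frac{\Delta K(y)+o(1)}{n\,\lambda_k^2}\int|x|^2U^q-\frac{nK(y)H(y,y)+o(1)}{\lambda_k^{n-4}}\;c_n\!\int U^p .
$$
If $n\geq7$, the second term is $o(\lambda_k^{-2})$ and we are done. If $n=6$, then
$$
\int_0^\infty\frac{r^7\,dr}{(1+r^2)^6}=\frac1{40}\qquad\mbox{and}\qquad\int_0^\infty\frac{r^5\,dr}{(1+r^2)^5}=\frac1{24}.
$$
So $\lambda_k^2t_k$ tends to a positive multiple of $\frac{1}{240}\Delta K(y)-\frac14K(y)H(y,y)=-\frac14K(y)\beta(y)$.
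\end{pf}

\section{Proof of Theorem \ref{t:2}}

We first solve the penalized problem with the required sign of $t$. This is the only place where assumption (ii) is used.

\begin{pro}\label{p:exist}
Under the assumptions of Theorem \ref{t:2}, there are penalized solutions $(u,t)$ with $|t|$ arbitrarily small and $t\,(I(u)-\kappa)\geq0$.
\end{pro}

\begin{pf}
Suppose that, for some $\e\in(0,t_0]$, there is no such solution with $|t|\leq\e$. We may decrease $\e$ as we please. On the open set $\{u\in\Sigma_0:\e\ell(u)<1\}$, define
$$
F=\frac{I-\kappa}{1-\e\ell},\qquad\cA_0=\{F\geq1-c_0-\kappa\},\qquad\cA_1=\{F\geq1\}.
$$
Since $0<1-\e\ell<1$ and $1-c_0-\kappa<0$, we have $\cA_0\subset\cM$.

\smallskip
{\it Step 1: $\cA_0$ retracts onto $\cA_1$.} We have
$$
\partial F=\frac{g}{1-\e\ell},\qquad\mbox{where}\quad g=\partial I+\e F\,\partial\ell .
$$
On $\cA_0\cap\{F\leq1\}$, the number $t=\e F$ satisfies $|t|\leq\e$ and $t(I-\kappa)\geq0$, and $\ell$ is bounded by $1/\e$. By Lemma \ref{l:PS} and our supposition, $\|g\|$ has a positive lower bound on this set. Starting there, follow the locally Lipschitz flow
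$$
\dot u=(1-\e\ell)\,\frac{g}{\|g\|^2},\qquad\mbox{along which}\quad\frac{d}{d\tau}F=1 .
$$
As long as $F\leq1$, both $\|\dot u\|$ and $|\frac{d}{d\tau}\log(1-\e\ell)|$ are bounded, because $\partial\ell$ is bounded on $\cM$. So the trajectory stays in $\cA_0$ and exists until $F=1$. Flowing each $u\in\cA_0$ for the time $(1-F(u))_+$ gives a continuous retraction $\Pi:\cA_0\to\cA_1$.

\smallskip
{\it Step 2: $b$ maps $\cA_1$ into $\cO$.} On $\cA_1$ we have $I-\kappa\geq1-\e\ell>0$. As $I\leq1$, it follows that $I>\kappa$ and $\ell\geq\kappa/\e$. For small $\e$, Lemma \ref{l:center} applies.

\smallskip
{\it Step 3: the contradiction.} Let $Y\subset K^{\bar c}$ be the image of a contraction of $X$. It is a compact subset of $\Omega$ containing $X$. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $Y$, and put
$$
\theta_{a,\lambda}=\chi\delta_{a,\lambda}/\|\chi\delta_{a,\lambda}\|\in\Sigma .
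$$
Choose $d>0$ with $\bar c-2d\geq1-c_0$ and $K\geq\kappa+2d$ on $X$. As $\lambda\to\infty$, we have $\|\theta_{a,\lambda}-\delta_{a,\lambda}\|\to0$ and $I(\theta_{a,\lambda})\to K(a)$, uniformly for $a\in Y$. So there is $\lambda_0$, independent of $\e$, such that for $a\in Y$ and $\lambda\geq\lambda_0$ the pair $(a,\lambda)$ is a frame of $\theta_{a,\lambda}$ and $I(\theta_{a,\lambda})\geq K(a)-d$. By Lemma \ref{l:scale},
$$
\ell(\theta_{a,\lambda})=\log\lambda+O(1),\qquad b(\theta_{a,\lambda})=a+O(1/\lambda).
$$
Let $\lambda_\e=e^{(1-d/2)/\e}$. For small $\e$ we have:
\begin{itemize}
\item $\theta_{a,\lambda_0}\in\cA_0$ for $a\in Y$, since $I\geq1-c_0+d$ and $\e\ell=O(\e)$;
\item $\theta_{a,\lambda}\in\cA_0$ for $a\in X$ and $\lambda_0\leq\lambda\leq\lambda_\e$, since $I\geq\kappa+d$ and $\e\ell<1$;
\item $\theta_{a,\lambda_\e}\in\cA_1$ for $a\in X$, since $I\geq\kappa+d$ and $1-\e\ell=d/2+O(\e)$.
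\end{itemize}
The map $j:X\to\cA_1$, $j(a)=\theta_{a,\lambda_\e}$, is therefore null-homotopic in $\cA_0$: decrease $\lambda$ to $\lambda_0$, then contract $X$ in $Y$. Hence $b\circ j=b\circ\Pi\circ j$ is null-homotopic in $\cO$. But $b(j(a))=a+O(1/\lambda_\e)$, so for small $\e$ this map is linearly homotopic in $\cO$ to the inclusion of $X$. This contradicts (ii).
\end{pf}

\begin{pfn}{Theorem \ref{t:2}}
Proposition \ref{p:exist} gives penalized solutions $(u_k,t_k)$ with $t_k\to0$ and $t_k(I(u_k)-\kappa)\geq0$. If $\ell(u_k)$ were unbounded, Proposition \ref{p:blow} and (i) would give, along a subsequence,
$$
0\leq\lambda_k^2t_k\,(I(u_k)-\kappa)\longrightarrow-c\,\beta(y)(K(y)-\kappa)<0 ,
$$
which is absurd. So $\ell(u_k)$ is bounded, and by Lemma \ref{l:PS} a subsequence converges to a penalized solution $(u,0)$. By Lemma \ref{l:bound}, $u$ is a positive classical solution of $\mu\Delta^2u=SKu^p$ under the Navier condition. A constant multiple of $u$ solves $(P)$.
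\end{pfn}

\section{Proof of Theorem \ref{t:1}}

What remains is finite dimensional Morse theory. Choose $\kappa\in(\bar c,K(y_l))$, with $\kappa>K(y_{l+1})$ if $l<s$. By $(A_0)$, $\max K=K(y_0)$. Assumption (i) of Theorem \ref{t:2} follows from $(A_1)$ and $(A_2)$. The compact set $X$ lies in $\{K\geq K(y_l)\}$, and by $(A_4)$ it lies in $\Omega$ and is contractible in $K^{\bar c}$. We only have to find the neighborhood $\cO$.

We may replace $Z$ by $-\nabla K$ near $\partial\Omega$, with a cut-off supported away from $X$. This does not change the manifolds $W_s(y_i)$, $i\leq l$. Extend $Z$ to a compactly supported field on $\R^n$, and let $\varphi_\tau$ be the flow of $-Z$. By $(A_0)$, $\varphi_\tau(N)\subset N$ for $\tau\geq0$. The $Z$-orbit of a point stays in $N$ for all positive times exactly when it converges to one of $y_0,\dots,y_l$. Thus the compact sets $\varphi_\tau(N)$ decrease to $\bigcup_{i\leq l}W_s(y_i)$. This union is therefore closed and equals $X$.

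We use the classical theorem that the unstable manifolds of a $C^1$ gradient-like Morse--Smale flow on a closed manifold are the open cells of a CW decomposition, see \cite[Theorem 1]{AM} and \cite{Q}. To apply it, extend $-Z|_{\ov\Omega}$ to a gradient-like field on $\mathbb S^n$, and make it Morse--Smale by a perturbation supported away from the attractor $X$. Then $X$ is a finite subcomplex. So there is a retraction $\pi:\cO_1\to X$, where $\cO_1$ is an open neighborhood of $X$ in $\R^n$ \cite[Corollary A.10]{Ha}.

Fix $\tau$ so large that $\varphi_\tau(N)\subset\cO_1$, and put $\cO=\varphi_\tau^{-1}(\cO_1)$. This is an open neighborhood of $N$. The map $\pi\circ\varphi_\tau:\cO\to X$ restricts on $X$ to $\varphi_\tau|_X$, which is homotopic in $X$ to the identity. If $X$ were contractible in $\cO$, it would thus be contractible, contrary to $(A_3)$. So (ii) holds, and Theorem \ref{t:2} gives a solution of $(P)$.\hfill$\Box$

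\end{document}
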